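\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{The tunnel number of a connected sum of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an exact formula for the tunnel number of the connected sum of two arbitrary knots, in terms of Morse functions adapted to the summands. We also show that the Heegaard genus of the exterior of a composite knot can always be shared out among the summands, so that each has a bridge position of its allotted genus with linearly many bridges. In particular, Morimoto's conjectured condition for super-additivity, which is known to be insufficient, becomes sufficient for all knots when one bridge is replaced by linearly many. Linear growth cannot be avoided.
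\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an oriented knot in $S^3$, with exterior $E(K)$. A \textit{tunnel system} for $K$ is a family of disjoint proper arcs in $E(K)$ whose exterior is a handlebody. The least size of such a family is the \textit{tunnel number} $t(K)$, so that $E(K)$ has Heegaard genus $t(K)+1$. Following Doll \cite{Doll}, a \textit{$(g,b)$-position} of $K$ is a genus $g$ Heegaard splitting of $S^3$ in which each handlebody meets $K$ in $b\geq 1$ simultaneously boundary-parallel arcs. We write $b_g(K)$ for the least such $b$. It does not increase with $g$, and $b_0(K)$ is the bridge number.

Heegaard genus and $b_0-1$ are additive under connected sum, by theorems of Haken \cite{Haken} and Schubert \cite{Schubert}. For the tunnel number one has the elementary bound
$$t(K_1\#K_2)\leq t(K_1)+t(K_2)+1.$$
Equality, called \textit{super-additivity}, occurs in examples of Moriah and Rubinstein \cite{MR} and of Morimoto, Sakuma and Yokota \cite{MSY}. In the other direction, Morimoto \cite{Mo95} found knots with
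$$t(K_1\#K_2)<t(K_1)+t(K_2),$$
and Kobayashi \cite{Ko} showed that the loss can be arbitrarily large. Nogueira \cite{No} disproved a conjecture of Moriah by obtaining a loss of two with prime summands, and Li and Qiu \cite{LQ} then obtained arbitrarily large losses with prime summands. As for lower bounds, Scharlemann and Schultens \cite{SS1,SS2} proved that a sum of $n$ nontrivial knots has tunnel number at least $n$, and that a sum of two prime knots retains at least $\frac25$ of $t(K_1)+t(K_2)$. Schirmer \cite{Schirmer} proved that
$$t(K_1\#K_2)\geq\max\{t(K_1),t(K_2)\}.$$
The exact value was found by Kobayashi and Rieck \cite{KR06} when the summands are $m$-small\footnote{A knot is $m$-small if its exterior contains no essential surface with nonempty meridional boundary.}, a hypothesis which rules out any loss.

Our first result expresses $t(K_1\#K_2)$ in terms of the summands with no hypothesis on them. It uses the following notion.

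\begin{defn}
A \textit{presentation} of $K$ is a Morse function $f\colon S^3\to\mathbb R$ such that $f|_K$ is Morse, and such that a critical point of $f$ lying on $K$ is a local maximum of $f|_K$ if its index is odd and a local minimum if its index is even. The \textit{extrema} of the presentation are the critical points of $f|_K$. An extremum is a \textit{saddle} if it is a critical point of $f$ of index $1$ or $2$, and is \textit{ordinary} otherwise. If $f$ has $n_j$ critical points of index $j$, its \textit{genus} is
$$g(f)=1+n_1-n_0=1+n_2-n_3.$$
Presentations $f_1$ of $K_1$ and $f_2$ of $K_2$ are \textit{dual} if there are an orientation-reversing diffeomorphism $\theta\colon K_1\to K_2$ with $f_2\circ\theta=f_1|_{K_1}$ and a local minimum $o$ of $f_1|_{K_1}$ such that $o$ and $\theta(o)$ are both ordinary, while for every other extremum $x$ exactly one of $x$ and $\theta(x)$ is a saddle.
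\end{defn}

\begin{thm}\label{formula}
For any knots $K_1$ and $K_2$,
$$t(K_1\#K_2)+1=\min\big(g(f_1)+g(f_2)\big),$$
where $(f_1,f_2)$ ranges over the pairs of dual presentations of $K_1$ and $K_2$.
\end{thm}

\begin{rem}
A minimal tunnel system for $K_1$ gives a presentation of genus $t(K_1)+1$ with one ordinary minimum and one saddle maximum. A $(g,1)$-position of $K_2$ gives a dual presentation of genus $g$. The familiar bound $t(K_1\#K_2)\leq t(K_1)+g$ is therefore the case of two extrema.
\end{rem}

By this bound, super-additivity fails as soon as some $K_i$ has a $(t(K_i),1)$-position. Morimoto \cite{Mo00} proved the converse for $m$-small knots and conjectured it in general. Kobayashi and Rieck \cite{KR08} disproved the conjecture, and Li and Qiu \cite{LQ} disproved it for prime knots. The sufficient conditions for super-additivity in \cite{KR08,GGQ} assume that the summands have no essential surfaces of small complexity, or have splittings of high distance. Our second result involves bridge numbers alone.

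\begin{thm}\label{splitting}
Let $K=K_1\#\cdots\#K_n$ and $t=t(K)$. There are integers $g_i\geq0$ with
$$\sum_{i=1}^n g_i=t+1\qquad\text{and}\qquad\sum_{i=1}^n\big(b_{g_i}(K_i)-1\big)\leq 2t+1.$$
Likewise, for every $g\geq0$ there are integers $g_i\geq 0$ with
$$\sum_{i=1}^n g_i=g\qquad\text{and}\qquad\sum_{i=1}^n\big(b_{g_i}(K_i)-1\big)\leq b_g(K)-1+2g.$$
\end{thm}

\begin{cor}\label{super}
Let $K_1,\dots,K_n$ be any knots and put $T=t(K_1)+\cdots+t(K_n)+n-1$. If no $K_i$ has a $(t(K_i),2T+1)$-position, then $t(K_1\#\cdots\#K_n)=T$.
\end{cor}

So Morimoto's conjecture errs only in the number of bridges. Every drop of the tunnel number below $T$ is matched, unit for unit, by positions of the summands of lower genus with a bounded number of bridges.

In the examples of \cite{Mo95,No,LQ}, a fixed knot absorbs every knot of small bridge number without any increase in its tunnel number. Our last result exhibits knots for which the absorbed partners can be listed exactly. It implies that the numbers $t(K\#J)$, as $J$ varies, determine the bridge number of $K$.

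\begin{thm}\label{absorb}
For every $n\geq1$ there is a knot $J_n$ with $t(J_n)=2n-1$ such that, for every knot $K$,
$$t(K\#J_n)=t(J_n)\quad\text{if and only if}\quad b_0(K)\leq n.$$
\end{thm}

The same knots show that the bounds on bridges in Theorem \ref{splitting} and Corollary \ref{super} have the right order of growth (Remark \ref{sharp}). We do not determine the best constant, and Theorem \ref{formula} is not by itself an algorithm.

The closest earlier work is that of Taylor and Tomova \cite{TT}. Our saddles play the role of their ghost arcs, and the quantity $g+\beta-1$ used below corresponds to their net extent. Corollary \ref{additive} and Lemma \ref{detect} are Morse-theoretic counterparts of their theorems that net extent is additive and detects the unknot. They deduce a statement like Theorem \ref{splitting}, without the error term, when the summands are small and $m$-small. Two things are new here: the duality between the summands, which leads to Theorem \ref{formula}, and Proposition \ref{compare}, which recovers true bridge positions for arbitrary knots. The study of a height function on the decomposing surface goes back to Schultens \cite{Schultens}, and replacing one side of that surface by a model is in the spirit of Schirmer's doppelg\"anger \cite{Schirmer}. We use no thin position.

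Section \ref{prelim} sets up the local moves on presentations. In Section \ref{cutting} we cut a presentation along a decomposing sphere, and in Section \ref{removing} we remove its saddles. Theorems \ref{formula} and \ref{splitting} are proved in Sections \ref{proof1} and \ref{proof2}, and Theorem \ref{absorb} in Section \ref{examples}.

\section{Preliminaries}\label{prelim}

The value of a presentation at a point is the \textit{height} of that point. Unless heights are prescribed, we assume that distinct critical points of $f$ and of $f|_K$ have distinct heights. This is arranged by adding a small function which is constant near each of them. If $f$ is a presentation, so is $-f$, and it has the same genus.

\begin{defn}
For a presentation $f$ with $P$ ordinary extrema and $Q$ saddles, put
$$\beta(f)=\tfrac12(P-Q).$$
This is an integer, possibly negative.
\end{defn}

\begin{lem}\label{local}
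Let $f$ be a presentation of $K$ and let $h=f|_K$.
\begin{itemize}
\item[(a)] Let $I\subset K$ be a compact arc whose extrema are interior to $I$ and are critical points of $f$. Let $\varepsilon\colon I\to\mathbb R$ be smooth, equal to $1$ near those of index $0$ or $1$ and to $-1$ near those of index $2$ or $3$. Then $I$ has a tubular neighborhood with coordinates $(s,z)\in I\times\mathbb R^2$, $|z|$ small, in which
$$f=h(s)+\varepsilon(s)|z|^2.$$
\item[(b)] A small isotopy of $K$ turns any given saddle into an ordinary extremum and creates no other extremum.
\item[(c)] Any ordinary extremum can be made a critical point of index $0$ or $3$ by a $C^0$-small change of $f$ in a small ball, which alters neither $h$ nor the genus.
\end{itemize}
\end{lem}

\begin{proof}
(a) Near an extremum $x$ take coordinates $(s,z)$ with $K=\{z=0\}$. As $\partial_s^2f\neq0$, the Morse lemma with parameter $z$ changes $s$ so that $f=f(x)\pm s^2+G(z)$. The parity condition on the index says that $G$ has a definite Hessian, so a change of $z$ gives $G=\pm|z|^2$, with the sign of $\varepsilon$. Extend these charts to a tubular neighborhood of $I$. Away from the extrema $h'\neq0$, so for small $z$ the equation $h(s')+\varepsilon(s')|z|^2=f(s,z)$ has a unique smooth solution $s'$ near $s$. It agrees with $s$ in the charts already constructed, and $(s',z)$ are the required coordinates.

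(b) In a chart where $f=f(x)\pm s^2\pm|z|^2$, move $K$ to the curve $z=(\delta\chi(s),0)$. Here $\chi$ is a bump function equal to $1$ near $0$, and $\delta$ is small.

(c) By symmetry consider a minimum $w$ which is a regular point of $f$. There are coordinates $(s,z)$, $z=(z_1,z_2)$, with $K=\{z=0\}$ and $f=f(w)+s^2+z_1$. Let $\psi(z)$ agree with $z_1$ outside a compact set and have just two critical points, both nondegenerate: a minimum at the origin with value $0$, and a point of index $1$. Replace the term $z_1$ by
$$z_1+\chi(s)\big(\delta\psi(z/\delta)-z_1\big).$$
For small $\delta$ the $s$-derivative still vanishes only at $s=0$. So we have created a critical point of index $0$ at $w$ and one of index $1$ off $K$.
\end{proof}

The next lemma is Morse's cancellation of critical points, carried out explicitly along $K$ (compare \cite{Laudenbach}).

\begin{lem}\label{cancel}
Let $y,x,w$ be consecutive extrema of a presentation $f$, where $x$ is a saddle maximum, $w$ is ordinary and $f(y)<f(w)$. Then $K$ has a presentation $\tilde f$ of the same genus whose extrema are those of $f$ other than $x$ and $w$, with the same kinds and heights. In particular $\beta(\tilde f)=\beta(f)$.
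\end{lem}

\begin{proof}
By Lemma \ref{local}(c) we may take $w$ to be a critical point of index $0$. Let $I\subset K$ be an arc which starts between $y$ and $x$ at a height below $f(w)$, passes through $x$ and $w$, and ends just after $w$. By Lemma \ref{local}(a), $f=h(s)+|z|^2$ on a closed tube $N$ around $I$ with $N\cap K=I$.

Since $I$ starts below $f(w)$, there is a function $\tilde h\leq h$ on $I$ which has positive derivative and agrees with $h$ near the ends. Let $\chi$ be a non-increasing cut-off function, equal to $1$ near $0$, such that $\chi(|z|^2)$ vanishes near the lateral boundary of $N$. Put
\begin{equation}\label{tilde}
\tilde f=h(s)-\chi(|z|^2)\big(h(s)-\tilde h(s)\big)+|z|^2
\end{equation}
on $N$, and $\tilde f=f$ elsewhere. The derivative of $\tilde f$ with respect to $|z|^2$ is at least $1$, and $\tilde f=\tilde h$ on $I$. Hence $\tilde f$ has no critical point in $N$, and $n_0$ and $n_1$ have each dropped by one.
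\end{proof}

\begin{lem}\label{dictionary}
\begin{itemize}
\item[]
\item[(a)] A knot has a $(g,b)$-position if and only if it has a presentation of genus $g$ with $b$ maxima and no saddles.
\item[(b)] Every knot $K$ has a presentation $f$ of genus $t(K)+1$ such that $\{f\leq2\}$ is a tubular neighborhood of $K$ on which $f=h(s)+|z|^2$, where $0\leq h\leq1$ and $h$ has one minimum and one maximum. The minimum is ordinary and the maximum is a saddle, so $\beta(f)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Each side of a $(g,b)$-position is obtained from $b$ balls, each containing a diameter, by attaching $g+b-1$ one-handles which miss the diameters. These handle decompositions give the presentation.

Conversely, make every extremum a critical point by Lemma \ref{local}(c), and choose a gradient-like vector field tangent to $K$. Then $K$ consists of trajectories from points of index $0$ to points of index $3$. It therefore misses the ascending and descending manifolds of the points of index $1$ and $2$. After perturbing the field away from $K$, we can rearrange the critical points in order of index while keeping the trajectories \cite[\S4]{Milnor}. A level between the indices $1$ and $2$ is now a Heegaard surface of genus $g$. Each arc of $K$ below it is a diameter of its own $0$-handle, extended vertically through a collar and disjoint from the $1$-handles. The same holds above it, so this is a $(g,b)$-position.

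(b) Build $S^3$ from a neighborhood of $K$, which is a $0$-handle and a $1$-handle, by attaching $t(K)$ one-handles along a minimal tunnel system, and then $2$-handles and a $3$-handle.
\end{proof}

\section{Cutting a presentation along a decomposing sphere}\label{cutting}

Let $\phi$ be a Morse function with distinct critical values on a $2$-sphere $S$. Its \textit{Reeb graph}, the space of components of its level sets, is a tree. The leaves correspond to the minima and maxima of $\phi$. Every other critical point gives a trivalent vertex. We call it a \textit{merge} if two of the three edges lie below it, and a \textit{split} if two lie above. As we sweep the tree upwards, each minimum creates a component and each merge joins two different components. Hence
\begin{equation}\label{tree}
\#\{\text{merges}\}=\#\{\text{minima}\}-1.
\end{equation}

\begin{lem}\label{ball}
The function $\phi$ extends to a function $F$ without critical points on a ball $B$ bounded by $S$. On entering $B$, the function $F$ increases at the minima and merges of $\phi$, and decreases at the maxima and splits.
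\end{lem}

\begin{proof}
Let $F$ be the third coordinate on $\mathbb R^3$. Embed the Reeb tree in $\mathbb R^3$ preserving heights, and thicken it to a ball $B$. Use a solid tube along each edge, a rounded end at each leaf and a solid pair of pants at each trivalent vertex, so that $F|_{\partial B}$ has one critical point for each vertex, at the height of that vertex. Near a minimum or a merge the ball lies above its boundary, and near a maximum or a split it lies below.

Both $(S,\phi)$ and $(\partial B,F)$ are assembled from standard disks, pairs of pants and annuli, according to the same tree and with the same heights. Identify the disks and the pairs of pants preserving heights and orientations, and interpolate across the annuli. This identifies $(S,\phi)$ with $(\partial B,F)$.
\end{proof}

Now let $f$ be a presentation of $K=K_1\#K_2$. Let $S$ be a decomposing sphere, which meets $K$ at $p$ and $q$ and cuts $(S^3,K)$ into ball--arc pairs $(X_1,k_1)$ and $(X_2,k_2)$. We call $S$ \textit{generic} if it misses the critical points of $f$ and of $f|_K$, the function $\phi=f|_S$ is Morse with distinct critical values, and $\phi(p)$, $\phi(q)$ are distinct regular values. A small isotopy makes $S$ generic, and no further simplification of $S$ will be needed.

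Lift the embedded path joining the images of $p$ and $q$ in the Reeb tree of $\phi$ to a smooth arc $\alpha\subset S$ from $p$ to $q$. Where the path is monotone, we take $\phi|_\alpha$ to have nonzero derivative. The path can turn downwards only at a merge, and upwards only at a split. At such a turn we let $\alpha$ pass through the critical point, along its descending or its ascending direction respectively. These are the \textit{turning points} of $\alpha$.

\begin{lem}\label{cut}
Let $S$ be generic. There are presentations $f_i$ of $K_i=k_i\cup\alpha$, with corners rounded, such that $g(f_1)+g(f_2)=g(f)$. Their extrema are the following, at heights arbitrarily close to those given by $f$.
\begin{itemize}
\item[(a)] Each extremum of $f$ on $k_i$ is an extremum of $f_i$ of the same kind.
\item[(b)] Each turning point of $\alpha$ is an extremum of both $f_1$ and $f_2$, and is a saddle for exactly one of them.
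\item[(c)] The corner $p$ gives an ordinary extremum of $f_i$ if $k_i$ and $\alpha$ both leave $p$ upwards or both leave it downwards, and gives none otherwise. The same holds for $q$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $i$ and glue the ball $B$ of Lemma \ref{ball} to $X_i$. The result is a $3$-sphere in which $k_i\cup\alpha$ is the knot $K_i$. We smooth the function which is $f$ on $X_i$ and $F$ on $B$.

Take a bicollar of $S$ with coordinate $r$, positive in $X_i$, in which $k_i$ is vertical. After a $C^1$-small change near $S$, which creates no critical points and no extrema, we have
$$f=\phi+ru\quad(r\geq0),\qquad F=\phi+rv\quad(r\leq0)$$
for small $|r|$, where $u$ and $v$ are functions on $S$. Both are nonzero at the critical points of $\phi$, and $u$ is nonzero at $p$ and $q$. By rescaling the two half-collars, we make each of them equal to $\pm1$ near the points just listed for it. Since $d\phi\neq0$ at $p$ and $q$, we can also tilt the half-collar in $B$ so that $v=u$ near $p$ and $q$.

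For small $\eta>0$, let $\lambda(r)$ be an even smooth function equal to $|r|$ for $|r|\geq\eta$, with $\lambda''>0$ on $(-\eta,\eta)$. On the bicollar put
$$f_i=\phi+\frac{u+v}{2}\,r+\frac{u-v}{2}\,\lambda(r).$$
This agrees with $f$ for $r\geq\eta$ and with $F$ for $r\leq-\eta$. For $|r|\leq\eta$ its derivative along $S$ is $d\phi+O(\eta)$, so new critical points can occur only near a critical point $y$ of $\phi$. If $u(y)=v(y)$, then $f_i=\phi\pm r$ near $y$ and there is none. If $u(y)=-v(y)$, then $f_i=\phi-v(y)\lambda(r)$, and there is a single nondegenerate critical point, at $y$ itself. By Lemma \ref{ball}, $v(y)=-1$ at minima and merges, and $v(y)=1$ at splits and maxima. So the new critical point has index $0$, $1$, $2$ or $3$ according as $y$ is a minimum, a merge, a split or a maximum.

Passing from $i=1$ to $i=2$ reverses the sign of $u(y)$ and preserves that of $v(y)$. Thus each critical point of $\phi$ is a critical point of exactly one of $f_1$ and $f_2$. Each critical point of $f$ also belongs to exactly one of them. By \eqref{tree},
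$$g(f_1)+g(f_2)=2+(n_1-n_0)+\#\{\text{merges}\}-\#\{\text{minima}\}=g(f).$$

Statement (a) is clear. On $\alpha$ the function $f_i$ is $C^1$-close to $\phi$, and differs from it by a constant near each turning point. So its extrema on $\alpha$ are the turning points. Each is a critical point of exactly one $f_i$, of index $1$ at a maximum of $\phi|_\alpha$ and of index $2$ at a minimum. This gives (b). Finally, $f_i=\phi\pm r$ near $p$ and $q$, and both arcs at each corner are strictly monotone. Rounding the corners gives (c).
\end{proof}

\setcounter{thm}{3}
\newtheorem{lcor}[lem]{Corollary}
\begin{lcor}\label{additive}
If $f$ is a presentation of $K_1\#\cdots\#K_n$, then the $K_i$ have presentations $f_i$ with
$$\sum g(f_i)=g(f)\qquad\text{and}\qquad\sum\big(\beta(f_i)-1\big)=\beta(f)-1.$$
\end{lcor}

\begin{proof}
Let $n=2$. Each turning point contributes one saddle and one ordinary extremum, and these cancel in $\beta(f_1)+\beta(f_2)$. One of $k_1$, $k_2$ leaves $p$ upwards and the other downwards, so $p$ contributes exactly one ordinary extremum. So does $q$. Hence $\beta(f_1)+\beta(f_2)=\beta(f)+1$. The general case follows by induction.
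\end{proof}

\section{Removing the saddles of a presentation}\label{removing}

A critical point $x$ of index $1$ is \textit{separating} if its two descending directions lead into different components of $\{f<f(x)\}$. A critical point of index $2$ is separating if it is so for $-f$. By counting components of sublevel sets, exactly $n_0-1$ points of index $1$ are separating. So there are exactly $g(f)$ non-separating points of index $1$, and as many of index $2$.

In $S^3$ the condition can be read from the level surfaces:
\begin{itemize}
\item[$(*)$] a point $x$ of index $1$ is separating if and only if the feet of its handle lie on different components of the level surface just below $x$.
\end{itemize}
Indeed, suppose the feet lie on different boundary components of a single component of the sublevel set. Then a loop over the handle crosses a parallel copy of one of these closed surfaces exactly once, which is impossible in $S^3$. The other implication is clear.

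\begin{prop}\label{compare}
If $f$ is a presentation of $K$ of genus $g$, then $b_g(K)\leq\beta(f)+2g$.
\end{prop}

\begin{proof}
At most $2g$ saddles are non-separating. Make them ordinary by Lemma \ref{local}(b), which raises $\beta$ by one each time. Then make all ordinary extrema critical points by Lemma \ref{local}(c). These changes take place away from the heights of the remaining saddles, so those are still separating.

We claim that if all saddles are separating and there is at least one, then their number can be reduced, keeping them separating and leaving $g$ and $\beta$ unchanged. The proposition follows from this claim and Lemma \ref{dictionary}(a).

The highest point of $K$ is not a separating saddle, because the rest of $K$ joins its two descending directions. So there is an ordinary extremum, and hence some saddle $x$ is adjacent along $K$ to an ordinary extremum $w$. Replacing $f$ by $-f$ if necessary, assume that $x$ is a maximum. Let $y$ be the other minimum adjacent to $x$, and let $Y$ be the component of $\{f<f(x)\}$ containing $y$. Since $x$ is separating, $w\notin Y$.

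On $Y$ replace $f$ by $\tau\circ f$, where $\tau$ is an increasing diffeomorphism of $\mathbb R$ which is the identity near $f(x)$ and moves all critical values of $f|_Y$ below $f(w)$. The components of the level sets are the same as before, so by $(*)$ all saddles remain separating. We keep the name $f$ for the new function. Now $f(y)<f(w)$, and we cancel $x$ and $w$ by formula \eqref{tilde}. The result satisfies $\tilde f\leq f$, and differs from $f$ only in the interior of the tube $N$ around the arc $I$.

Let $x'$ be another saddle, at height $c$. We check that it is separating for $\tilde f$. If $x'$ is a minimum, this holds because $\{\tilde f>c\}\subset\{f>c\}$.

Suppose $x'$ is a maximum. Two components of $\{f<c\}$ can be joined in $\{\tilde f<c\}$ only if both meet $N$. The set $N\cap\{f<c\}$ deformation retracts onto $I\cap\{f<c\}$. The latter has at most one component unless $f(w)<c<f(x)$, in which case it has two, and one of them lies in $Y$. So the only possible effect is to join one component contained in $Y$ to one other component. In that case $x'\notin Y$, because the critical points in $Y$ are below $f(w)$. Hence neither of the two components adjacent to $x'$ lies in $Y$, and they remain distinct.
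\end{proof}

\section{Proof of Theorem \ref{formula}}\label{proof1}

We prove the two inequalities separately.

\begin{prop}\label{glue}
If $f_1$ and $f_2$ are dual presentations of $K_1$ and $K_2$, then $t(K_1\#K_2)+1\leq g(f_1)+g(f_2)$.
\end{prop}

\begin{proof}
By Lemma \ref{local}(c) we may assume that all extrema are critical points. Identify $K_1$ with $K_2$ by $\theta$ and write $h$ for the common height function. The point $o$ has index $0$ for both presentations. At every other extremum the two indices are $1$ and $3$, or $0$ and $2$.

For small $\eta>0$, let $D_i$ be the component of $\{f_i\leq h(o)+\eta\}$ containing $o$. It is a ball meeting $K_i$ in a diameter. Let $I$ be the complementary arc of the knot. Choose $\varepsilon\colon I\to\mathbb R$ as in Lemma \ref{local}(a) for $f_1$, vanishing near the ends of $I$. Then $-\varepsilon$ is a valid choice for $f_2$. So in tubular coordinates around the two copies of $I$,
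$$f_1=h(s)+\varepsilon(s)|z|^2,\qquad f_2=h(s)-\varepsilon(s)|z|^2.$$
The normal disks at the ends of $I$ are level, and so lie in $\partial D_i$.

Let $Y_i$ be obtained from $S^3-\operatorname{int}D_i$ by replacing $I$ with its annulus $A_i=I\times S^1$ of normal directions. Then $Y_i$ is a copy of $E(K_i)$, and $A_i$ is a meridional annulus in its boundary. Glue $A_1$ to $A_2$, matching the parameters $s$ and the oriented meridians. Since $\theta$ reverses orientation, the result $Y$ is $E(K_1\#K_2)$. Across the annulus use the coordinate $\rho$ equal to $|z|^2$ in $Y_1$ and to $-|z|^2$ in $Y_2$. Then $f_1$ and $f_2$ fit together to a smooth function on $Y$, given near the annulus by
$$h(s)+\varepsilon(s)\rho.$$
This has no critical point on the annulus, because $\varepsilon\neq0$ wherever $h'=0$. It is constant on $\partial Y$ and increases inwards. By lowering it on a collar we may assume that it takes its minimum on $\partial Y$.

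So $Y$ is built on a collar of $\partial Y$ with one handle for each critical point of $f_1$ or $f_2$ off the knots. Let $a_j$ be the number of $j$-handles. Put the handles in order of index and cancel every $0$-handle against a $1$-handle. The cores of the remaining $a_1-a_0$ one-handles form a tunnel system.

Suppose $h$ has $m$ maxima and $m$ minima. The two knots together carry $m$ critical points of index $1$ and $m+1$ of index $0$. Therefore
$$a_1-a_0=\big(g(f_1)-1\big)+\big(g(f_2)-1\big)-m+(m+1)=g(f_1)+g(f_2)-1.\qedhere$$
\end{proof}

\begin{rem}\label{core}
Taking for $K_2$ the unknot in $(0,1)$-position, we see that $t(K)\leq g-1$ whenever $K$ has a genus $g$ presentation whose only extrema are an ordinary minimum and a saddle maximum.
\end{rem}

\begin{prop}\label{unglue}
There are dual presentations $f_1$ and $f_2$ of $K_1$ and $K_2$ with $g(f_1)+g(f_2)=t(K_1\#K_2)+1$.
\end{prop}

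\begin{proof}
Let $f$ be the presentation of $K=K_1\#K_2$ given by Lemma \ref{dictionary}(b), and let $V=\{f\leq2\}$. Isotope the decomposing sphere $S$, preserving $K$, so that it meets $V$ in two disks $\{s=\text{const}\}$, with the minimum of $K$ inside $k_1$ and the maximum inside $k_2$. Tilt the disks slightly near $p$ and $q$, and make $S$ generic. On each disk $\phi=f|_S$ still has a single critical point, a minimum, which is now off $K$.

The level circle through $p$ bounds a subdisk which lies below it and misses $q$. So $\alpha$ leaves $p$ upwards, and likewise $q$. Its turning points lie outside $V$, at heights greater than $2$.

Apply Lemma \ref{cut}. The arc $k_1$ leaves $p$ and $q$ downwards, so the extrema of $f_1$ are the ordinary minimum of $k_1$ and the turning points. The arc $k_2$ leaves $p$ and $q$ upwards, so the extrema of $f_2$ are the turning points, ordinary minima at $p$ and $q$, and the saddle maximum of $k_2$ between them. By Lemma \ref{cancel}, cancel this saddle with the higher of the two minima.

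Now the extrema of each presentation are the turning points and one ordinary minimum, which is lower than all of them. Each turning point is a saddle for exactly one presentation. The oriented knots $K_1$ and $K_2$ traverse $\alpha$ in opposite directions. The heights of the turning points are close to their distinct values under $\phi$, so they are in the same order for $f_1$ and for $f_2$. After composing $f_2$ with an increasing diffeomorphism of $\mathbb R$, corresponding extrema have equal heights. Two Morse functions on a circle with the same cyclic sequence of critical values differ by a diffeomorphism, and this provides $\theta$.
\end{proof}

Theorem \ref{formula} follows from Propositions \ref{glue} and \ref{unglue}.

\section{Proof of Theorem \ref{splitting}}\label{proof2}

\begin{proof}[Proof of Theorem \ref{splitting}]
Let $f$ be a presentation of $K$, let $f_i$ be given by Corollary \ref{additive}, and put $g_i=g(f_i)$. Then $\sum g_i=g(f)$, and Proposition \ref{compare} gives
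\begin{equation}\label{main}
\sum\big(b_{g_i}(K_i)-1\big)\leq\sum\big(\beta(f_i)-1+2g_i\big)=\beta(f)-1+2g(f).
\end{equation}
By Lemma \ref{dictionary} we can take $(g(f),\beta(f))$ to be $(t+1,0)$ or $(g,b_g(K))$. These two choices give the two statements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{super}]
The tunnel number $t$ of the sum is at most $T$. Suppose $t<T$. The integers of Theorem \ref{splitting} satisfy $\sum g_i\leq T<\sum(t(K_i)+1)$, so $g_i\leq t(K_i)$ for some $i$. Then
$$b_{t(K_i)}(K_i)\leq b_{g_i}(K_i)\leq 2t+2\leq 2T.$$
Adding trivial bridges gives a $(t(K_i),2T+1)$-position of $K_i$, contrary to the hypothesis.
\end{proof}

\section{On the knots absorbed under connected sum}\label{examples}

For Theorem \ref{absorb} we need a lower bound on $\beta$.

\begin{lem}\label{detect}
If $f$ is a presentation of a nontrivial knot $K$, then $g(f)+\beta(f)\geq2$.
\end{lem}

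\begin{proof}
Write $g=g(f)$ and make all extrema critical points. The Reeb graph $R$ of $f$ is a tree. By $(*)$, its trivalent vertices are the separating critical points, and the $2g$ non-separating ones are bivalent vertices. The genus of the level surface is zero next to a leaf, is additive at a trivalent vertex, and changes by one at a bivalent vertex. Let $R'\subset R$ be the subtree which is the image of $K$. It follows that a component of $R-R'$ whose edge adjacent to $R'$ has genus $\gamma$ contains at least $\gamma$ bivalent vertices.

Let $f$ have $P$ ordinary extrema, $Q_s$ separating saddles and $Q_n$ non-separating saddles. Each regular level component meets $K$ an even number of times, so all three edges at a separating saddle lie in $R'$. The leaves of $R'$ are therefore the ordinary extrema and some number $\ell$ of non-separating saddles. Since $R'$ has two more leaves than trivalent vertices,
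$$P+\ell\geq Q_s+2.$$
At each of the $\ell$ saddle leaves, the edge outside $R'$ has positive genus and so leads to a bivalent vertex outside $R'$. Hence
$$Q_n+\ell\leq2g.$$
Together these give $2\beta(f)=P-Q_s-Q_n\geq2-2g$.

It remains to exclude equality. If equality holds, then every trivalent vertex of $R'$ is a saddle, and so is every non-separating critical point whose vertex lies in $R'$. Moreover, an edge leaving $R'$ represents a torus if it leaves from a saddle leaf, and a sphere otherwise. Give each edge of $R'$ the weight $|\Sigma\cap K|-\chi(\Sigma)$, where $\Sigma$ is the corresponding level component. By what was just said, at each vertex of $R'$ the total weight of the edges of $R'$ below equals that of the edges above. This includes the leaves, whose edges have weight zero. As $R'$ is a tree, all the weights vanish. So every regular level component which meets $K$ is a sphere meeting it twice.

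Cut along one such sphere for each edge of $R'$, and cap off with balls, each containing a diameter through a point of index $0$ or $3$. This writes $K$ as a connected sum with one summand for each vertex of $R'$. The summand at a saddle leaf has a genus one presentation with one ordinary extremum and one saddle, so it is trivial by Remark \ref{core}. Every other summand has a presentation with genus $0$ and $\beta=1$, so it is trivial by Proposition \ref{compare}. Thus $K$ is trivial, a contradiction.
\end{proof}

We use the following result of Johnson and Thompson \cite{JT}, also proved by Minsky, Moriah and Schleimer \cite{MMS}: \textit{there are knots of tunnel number one with $b_1$ arbitrarily large.} Given $n$, fix a knot $J$ with $t(J)=1$ and $b_1(J)\geq5n$, and let $J_n$ be the sum of $n$ copies of $J$. Sums of this kind were used by Kobayashi and Rieck \cite{KR08}, and the next lemma is the standard upper bound behind their examples.

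\begin{lem}\label{upper}
If $b_g(K)\leq n$, then $t(K\#J_n)\leq g+2n-1$.
\end{lem}

\begin{proof}
Take a genus $g$ presentation of $K$ without saddles and with $n$ maxima, all of index $3$. Take also the genus two presentation of $J$ from Lemma \ref{dictionary}(b). Remove small balls bounded by level spheres around a maximum of $K$ and around the minimum of $J$. Add a constant to the second function and glue. The genera add, and the ordinary maximum is replaced by a saddle maximum.

Doing this at all $n$ maxima gives a presentation of $K\#J_n$ of genus $g+2n$, with $n$ ordinary minima and $n$ saddle maxima. Apply Lemma \ref{cancel} $n-1$ times, and then Remark \ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absorb}]
Suppose $t=t(K\#J_n)\leq2n-1$. Apply Corollary \ref{additive} to the presentation of $K\#J_n$ from Lemma \ref{dictionary}(b). This gives a presentation $f_0$ of $K$ and presentations $f_1,\dots,f_n$ of $J$ with
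$$\sum_{i=0}^n g(f_i)=t+1\leq2n,\qquad\sum_{i=0}^n\beta(f_i)=n.$$
For $i\geq1$, inequality \eqref{main} gives $b_{g(f_i)}(J)\leq2t+2\leq4n<b_1(J)$, so $g(f_i)\geq2$. Hence $t=2n-1$, $g(f_0)=0$, and $g(f_i)=2$ for $i\geq1$. By Lemma \ref{detect}, $\beta(f_i)\geq0$ for $i\geq1$. So Proposition \ref{compare} gives
$$b_0(K)\leq\beta(f_0)\leq n.$$

Conversely, if $b_0(K)\leq n$, then $t(K\#J_n)\leq2n-1$ by Lemma \ref{upper}, and we have just seen that equality follows. For trivial $K$ this shows that $t(J_n)=2n-1$.
\end{proof}

\begin{rem}\label{sharp}
Let $K$ have tunnel number one and put $n=b_1(K)$, which can be arbitrarily large. By Lemma \ref{upper},
$$t(K\#J_n)\leq2n=t(K)+t(J_n),$$
so the pair is not super-additive. Apply the second statement of Theorem \ref{splitting} to $J_n$ with $g=2n-1$. Some copy of $J$ receives genus at most one, so
$$b_{2n-1}(J_n)\geq b_1(J)-2(2n-1)>n.$$
Thus $b_{t(K)}(K)$ and $b_{t(J_n)}(J_n)$ are both at least $n=(T-1)/2$. So the number of bridges in Corollary \ref{super} must grow linearly with $T$, even for two summands. The same is then true of the bound $2t+1$ in Theorem \ref{splitting}.
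\end{rem}

\end{document}
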